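\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sg}{\mathfrak{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hum}{Hum}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Integral Picard groups of Siegel modular 3-folds]
{Integral Picard groups of Siegel modular threefolds and Borcherds lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

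\begin{abstract}
We determine, away from the primes $2$ and $3$, the subgroup generated by
the Humbert surfaces in the Picard group of the Siegel modular threefold of
any level $N\ge 3$. It is a complement to the torsion subgroup, even at the
primes dividing $N$. Thus the Humbert surfaces generate the Picard group
modulo torsion over $\Z[1/6]$, and they fail to generate the whole group as
soon as $N$ has a prime factor $p\ge5$. The proof uses (1) logarithmic
derivatives of modular forms modulo $p$, (2) an integral model of the Weil
representation, including its supersingular fibres, and (3) the product
expansions of Borcherds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Gamma(N)\subset \mr{Sp}_{2g}(\Z)$ be the principal congruence subgroup
of level $N\ge3$, acting on the Siegel half space $\Sg_g$. The Picard group of
the quotient depends strongly on $g$. For $g=1$ it is in general uncountable.
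For large $g$ it has rank one, and Putman \cite{Pu} computed it when
$4\nmid N$. For $g=2$ it is finitely generated, but its rank can be large.
In this case the threefold $X(N)=\Gamma(N)\backslash\Sg_2$ carries a natural
infinite family of divisors, the Humbert surfaces. We write $\Hum(N)$ for the
subgroup of $\Pic(X(N))$ generated by the irreducible Humbert surfaces, and
$\Tors(N)$ for the torsion subgroup.

\subsection{}
Weissauer \cite{We} described $\Pic(X(N))\otimes\C$ by theta lifting. He and
Hoffman \cite{HH} deduced that the Humbert surfaces span the Picard group of
every Siegel modular threefold over $\Q$. Bergeron, Li, Millson and Moeglin
\cite{BLMM} extended this to orthogonal Shimura varieties of higher dimension
and proved the Noether--Lefschetz conjecture; see also Li and Ye \cite{LY}.
These proofs go through harmonic forms and give no bound for the
denominators. Integrally, Di Lorenzo, Fringuelli and Vistoli \cite{DFV} found
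the abstract structure of the Picard groups of the moduli stacks of K3
surfaces, but their method does not produce generators.

\subsection{}
Our main result, theorem \ref{T:main}, is that for every $N\ge3$
\[
\Pic(X(N))\otimes\Z[\tfrac16]=
\bigl(\Hum(N)\otimes\Z[\tfrac16]\bigr)\oplus
\bigl(\Tors(N)\otimes\Z[\tfrac16]\bigr).
\]
The last summand is $(\Z/N_0)^{10}$, where $N_0$ is the largest divisor of
$N$ prime to $6$. So modulo torsion, $\Q$ can be replaced in the theorem of
He and Hoffman for $X(N)$ by the ring $\Z[1/6]$, which does not depend on $N$.
The literal integral version of their theorem is false, already for $N=5$.
Corollary \ref{C:main} gives the consequences for arbitrary subgroups of
finite index. We do not settle the primes $2$ and $3$.

Fix a prime $p\ge5$. The main point is that a combination of Humbert surfaces
whose class is divisible by $p$ is congruent modulo $p$ to the divisor of a
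product of Borcherds lifts of forms with integral coefficients. There are
three steps.
\begin{enumerate}
\item[1.] Such a combination is congruent to the divisor of a modular form $F$.
The Fourier--Jacobi coefficients of $d\log F$ are Jacobi forms modulo $p$.
\item[2.] At level $N$, one boundary component sees only part of a vector
valued form of weight $-1/2$. We glue the parts coming from all boundary
components into a formal series, well defined up to series of lower level.
\item[3.] This series is modular. For $p\mid N$ the proof is a dimension count
in the supersingular fibres of an integral model of the Weil representation.
\end{enumerate}
Some of the ideas have precedents. Recovering the input of a Borcherds product
from its Fourier--Jacobi expansion is familiar from \cite{GN}, \cite{GPY} and
\cite{Ku}. Kubert and Lang \cite{KL} used bounded denominators to control roots
of modular units. Hill \cite{Hi} applied Deligne's theorem to Borcherds products.

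\subsection{}
Sections \ref{S:siegel} and \ref{S:borch} fix notation and state the known
theorems that we use. The proof occupies sections \ref{S:weil} through
\ref{S:main}. Background on Jacobi forms and on finite symplectic groups is
postponed to sections \ref{S:jacobi} and \ref{S:groups}, which do not depend
on the proof. We write $\e(x)=\exp(2\pi ix)$ and $\zeta_d=\e(1/d)$. The letter
$\ell$ denotes a prime. From section \ref{S:borch} on, $p\ge5$ is a fixed
prime and $\Lambda=\Z_{(p)}$.

\section{Siegel modular threefolds}
\label{S:siegel}

\subsection{}
\label{SS:lattice}
Put $G=\mr{Sp}_4(\Z)$ and write the points of $\Sg_2$ as
$\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$.
For $x=(n,r,m,s,t)$ in $L=\Z^5$ let $\Delta(x)=r^2-4nm-4st$. If $\Delta(x)>0$,
the Humbert surface $H_x\subset\Sg_2$ is given by
\[
n\tau+rz+m\omega+s(z^2-\tau\omega)+t=0 .
\]
The group $G$ acts on $L$ by isometries, compatibly with its action on the
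$H_x$, and preserves $L_0=\{x: r \text{ even}\}$. We use the following elements.
\begin{itemize}
\item The transvection $u:\omega\mapsto\omega+1$ changes $(n,t)$ by $\pm(-s,m)$.
\item The translation $z\mapsto z\pm1$ sends $(r,t)$ to $(r+2s,t+r+s)$.
\item The group $\mr{SL}_2(\Z)$ acting on $\tau$ fixes $r$ and acts
on the pairs $(m,s)$ and $(n,t)$ by standard representations.
\item The inversion of $\Sg_2$ exchanges these two pairs, up to signs.
\end{itemize}

\begin{thm}
\label{T:known}
\begin{enumerate}
\item[1.] \cite{HH} The Humbert surfaces span $\Pic(X(N))\otimes\Q$.
\item[2.] \cite{Me}, \cite{BMS} Every subgroup of finite index in $G$ has finite
abelianization and contains some $\Gamma(M)$. The group $\Gamma(M)$ is generated
by the $G$-conjugates of $u^M$.
\item[3.] \cite{De}, \cite{FH} The weight of a multiplier system on a subgroup
of finite index in $G$ lies in $\frac12\Z$.
\item[4.] \cite[Ch.~V]{FC} The modular forms of a given weight for $\Gamma(M)$
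have a basis with Fourier coefficients in $\Z[\zeta_M]$, whose
$\Q(\zeta_M)$-span is stable under $G$.
\end{enumerate}
\end{thm}

\subsection{}
\label{SS:tors}
For $N\ge3$ the variety $X(N)$ is smooth, and its invertible functions are
constant. Hence $\Tors(N)=\mr{Hom}(\Gamma(N),\C^*)$, and the class $\lambda$ of the
bundle of modular forms of weight one has infinite order. If $p$ is odd and
$p^a$ exactly divides $N$, the principal congruence subgroup of level $p^a$ in
$\mr{Sp}_4(\Z_p)$ has abelianization $\mathfrak{sp}_4(\Z/p^a)$. By theorem
\ref{T:known}(2), the $p$-part of $\Tors(N)$ is therefore $(\Z/p^a)^{10}$.

The same theorem shows that a modular function whose divisor on $\Sg_2$ is
divisible by $p$ is the $p$th power of a modular function of some higher level.

\section{Borcherds' theorem}
\label{S:borch}

\subsection{}
For $d\ge1$ let $D_d=L/dL_0$. With the form $\Delta/4d$, this is the
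discriminant group of an even lattice of signature $(3,2)$. The group $G$ acts
on it through $G/\Gamma(d)$. A \emph{series of level $d$} is a function $c$,
with values in $\Lambda$ or $\F_p$, on the pairs $(\Delta,\mu)\in\Z\times D_d$ with
$\Delta\equiv\Delta(\mu)\bmod 4d$, which vanishes for large $\Delta$. We put
\[
c_\mu(\tau)=\sum_\Delta c(\Delta,\mu)\,\e(-\Delta\tau/4d),\qquad
c(x)=c(\Delta(x),x)\quad(x\in L).
\]
The \emph{principal part} $c^+$ is the restriction of $c$ to $\Delta>0$.
We call $c$ even if $c_\mu=c_{-\mu}$, and then put
\[
\dv c=\tfrac12\sum_{\Delta(x)>0}c(x)H_x .
\]
Let $\Div(d)$ be the module of $\Gamma(d)$-invariant $\Lambda$-combinations of
Humbert surfaces of bounded discriminant. By lemma \ref{L:orbit}, each of its
elements has the form $\dv c$.

Let $M_d$ be the module of $\Lambda$-valued series $h$ for which $(h_\mu)$ is a
weakly holomorphic modular form of weight $-1/2$ for the Weil representation
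of $(D_d,-\Delta/4d)$. Such series are even and have bounded denominators.
We put $\Mb_d=M_d/pM_d$.

\subsection{}
For $T=(n,r,m)\in\Z^3$ put $q^T=\e((n\tau+rz+m\omega)/d)$ and
$c(T,t)=c(n,r,m,0,t)$. We regard $T$ as a binary quadratic form, with values
$T[a]$ for $a\in\Z^2$. Define
\[
S_c(T)=\sum_{t\bmod d}c(T,t)\zeta_d^t,\qquad
\Pi_c(T)=\prod_{j\ge1}\prod_{t\bmod d}(1-\zeta_d^tq^{jT})^{c(jT,t)},
\]
and, for $T\not\equiv0\bmod p$,
\begin{equation}
\label{E:b}
b_c(T)=-\sum_{j\mid T}\frac1j\sum_{t\bmod d}c(T/j,t)\,\zeta_d^{jt}.
\end{equation}
If $T$ is a positive multiple of the primitive vector $T_0$, then $b_c(T)$ is the
coefficient of $q^T$ in $\log\Pi_c(T_0)$.

\begin{thm}
\label{T:borch}
\cite[Theorem 13.3]{Bo} Let $h\in M_d$ take values in $2\Z$. There is a
meromorphic modular form $\Psi_h$ for $\Gamma(d)$, of weight $h(0)/2$ and with a
character, whose divisor is $\dv h$. For each Weyl chamber,
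$\Psi_h$ is a constant times a fractional power of $q$ times
$\prod\Pi_h(T_0)$, the product being over the primitive $T_0$ that are
positive on the chamber.
\end{thm}

\subsection{}
\label{SS:one}
The module $M_1$ consists of the weakly holomorphic Jacobi forms of weight $0$ and
index $1$ over $\Lambda$. In the notation of \cite{EZ} it contains
$\phi_{0,1}$ and $\phi'=E_4^2E_6\eta^{-24}\phi_{-2,1}$. The principal parts of
$j^k\phi_{0,1}$ and $j^k(j\phi_{0,1}-\phi')/12$ begin at $\Delta=4k+1$ and
$\Delta=4k+4$, with coefficient $1$. Hence $\Div(1)=\dv M_1$. The constant terms
of $\phi_{0,1}$ and $\phi'$ are $10$ and $-12$, so there is a Borcherds product
of level one whose weight is prime to $p$.

\section{Structure of the Weil bundle}
\label{S:weil}

\subsection{}
\label{SS:model}
Let $\mc Y$, $\mc E$, $\mc L$ and $Y(d)$ be as in section \ref{S:jacobi}. Let
$\mc W$ be the direct image of $\mc L^d$ under $\mc E[d]^2\times\mc E\to\mc Y$. It is a
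vector bundle of rank $2d^5=|D_d|$. For a series $h$ and points
$Q_1=(m\tau+\alpha)/d$, $Q_2=(s\tau+\beta)/d$ put
\[
\hat h(\tau;Q_1,Q_2;w)=\sum_{n,t\bmod d}\ \sum_{r\in\Z}
\zeta_d^{n\alpha+t\beta}\,h_{(n,r,m,s,t)}(\tau)\,\e(r^2\tau/4d+rw).
\]
The sum over $r$ is the theta decomposition of a Jacobi form. The sum over
$n,t$ is the partial Fourier transform that turns the Weil representation of
a hyperbolic plane modulo $d$ into the permutation representation on
$(\Z/d)^2$. So over $\C$, the map $h\mapsto\hat h$ identifies vector valued forms of
weight $-1/2$ with sections of $\mc W$, and the fibres of $\mc W$ with $\C[D_d]$.

The coefficients of $\hat h$, expanded in $\e(\tau)$, $\e(Q_1)$, $\e(Q_2)$ and
$\e(w)$, are the values of $h$. Thus the sections of $\mc W$ over the Tate curve are
exactly the series of level $d$. By the $q$-expansion principle,
\[
M_d=\mr H^0(\mc Y,\mc W),\qquad \Mb_d=\mr H^0(\mc Y,\mc W\otimes\F_p),
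\]
and $G$ acts on $\mc W$. Up to inversion, $u$ acts as multiplication by the Weil
pairing $e_d(Q_1,Q_2)$. The group $\mr{SL}_2(\Z)$ acts by linear substitutions in
$(Q_1,Q_2)$. The translation $z\mapsto z+1$ acts by translating $w$ by $\pm Q_2$.

\subsection{}
Write $d=p^ad'$ with $p\nmid d'$. For $\ell\mid d$ let
$A_\ell=\Gamma(d/\ell)/\Gamma(d)$. This group is $\mathfrak{sp}_4(\F_\ell)$ if
$\ell^2\mid d$, and $\mr{Sp}_4(\F_\ell)$ otherwise. It acts only on the $\ell$-part
of $D_d$. It is generated by its \emph{transvections}, the $G$-conjugates of the
nontrivial powers of $u^{d/\ell}$. Put
\[
\pi=\prod_{\ell\mid d}(u^{d/\ell}-1).
\]

\begin{lem}
\label{L:restrict}
\begin{enumerate}
\item[1.] Let $c$ be an $\F_p$-valued series. If $\pi c=0$, then
$S_{\gamma c}(n,r,m)=0$ in $\Lambda[\zeta_d]/p$ for all $\gamma\in\mr{SL}_2(\Z)$,
all $n,r$, and all $m$ prime to $d$. Conversely, this vanishing for $m=1$
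implies $\pi c=0$.
\item[2.] Every Jacobi form modulo $p$ of level $d$ and index $d$ has the
expansions $\sum_{n,r}S_{\gamma h}(n,r,1)\,\e(n\tau/d+rw)$,
$\gamma\in\mr{SL}_2(\Z)$, for some $h\in\Mb_d$.
\item[3.] Let $h\in\Mb_d$ if $p\nmid d$, and let $h\in(v-1)\Mb_d$ for a transvection
$v\in A_p$ if $p\mid d$. If $h^+=0$, then $h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $\ell$ divides $d$, $m$ and $s$, then $u^{d/\ell}$ fixes $\mu$, and $\pi c$ vanishes at
$\mu$. Every other $\mu$ is $\mr{SL}_2(\Z)$-equivalent to one with
$(m,s)=(1,0)$. When $s=0$ and $m$ is prime to $d$, the $u$-orbit of $\mu$ is
parametrized by $t\in\Z/d$. Finally, the kernel of
$\F_p[\Z/d]\to\Lambda[\zeta_d]/p$ is the annihilator of $\pi$. This is clear
for prime powers, and follows in general by taking tensor products.

2. The curve $Y(d)$ is closed in $\mc E[d]^2$, so restriction is surjective.
Evaluate $\hat h$ at $(Q_1,Q_2)=(\tau/d,1/d)$ and at its translates.

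3. Suppose that $p\mid d$. We may take $v=u^{d/p}$ and $h=(v-1)g$. Let
$Y'=Y(p^a)\times\mc E[d']^2\subset\mc E[d]^2$. Over the Tate curve, the ideal of
$Y'$ modulo $p$ is the annihilator of $v-1$, by the computation in part 1 applied
to the $p$-part. So $\hat g|_{Y'}$ has no indefinite terms. Since $Y'$ has an
\'etale covering by copies of $Y(d)$, lemma \ref{L:neg} gives $\hat g|_{Y'}=0$.
Hence $h=0$. If $p\nmid d$, apply the same covering to $\hat h$.
\end{proof}

\begin{lem}
\label{L:char}
The character of $\Psi_h$ in theorem \ref{T:borch} has order dividing $24$.
\end{lem}

\begin{proof}
Let $\psi(\tau,z)\e(\nu\omega)$ be the first Fourier--Jacobi term of $\Psi_h$. The
divisor of $\psi$ on $\C/(d\Z+d\tau\Z)$ has degree $2\nu d^2$. By the product
formula this degree is $\sum_{r>0}r^2f(0,r)$, where
$f(0,r)=\sum_{n,t\bmod d}h(n,r,0,0,t)$. These are among the coefficients
$f(n,r)\in\Z$ of $\hat h(\tau;0,0;w)$, a Jacobi form of weight $0$, index $d$ and level one.
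By \cite[Proposition 3.4]{GPY}, any such form satisfies
\[
\frac1{4d}\sum_r r^2f(0,r)=\frac1{24}\sum_rf(0,r)-\sum_{n<0,\,r}\sigma_1(-n)f(n,r).
\]
So $24\nu d\in\Z$, and $u^d$ multiplies $\Psi_h$ by a $24$th root of unity.
Apply this to all translates of $h$, and use theorem \ref{T:known}(2).
\end{proof}

\subsection{}
Let $\delta$ be the map from $\mc W$ to a sum of copies of $\mc W$ with components
\[
\delta_{v,k}=(v-1)\prod_{\ell\mid d'}(k_\ell-1).
\]
Here $v$ runs over the transvections of $A_p$ and $k_\ell$ runs over $A_\ell$. The factor
$v-1$ is omitted if $p\nmid d$.

\begin{prop}
\label{P:flat}
The cokernel of $\delta$ is locally free. Consequently, if $g$ is an
$\F_p$-valued series and all $\delta_{v,k}g$ lie in $\Mb_d$, then $\delta g=\delta h$
for some $h\in\Mb_d$.
\end{prop}

\begin{proof}
The second statement follows from the first by the $q$-expansion principle
for the cokernel. For the first, we show that $\delta$ has constant rank.

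The bundle $\mc W$ carries translations in $Q_1$ and $Q_2$, multiplications by
$e_d(P,Q_i)$ for $P\in\mc E[d]$, and the action of the theta group of $\mc L^d$
\cite[\S23]{Mu}. Together these form a Heisenberg group over
$K=\mc E[d]^4\times\mc E[2d]$, with perfect commutator pairing. By the formula for
$\hat h$, it acts on $\C[D_d]$ by the shifts and the multiplications by
characters of $D_d$.

Let $D'$ be the prime-to-$p$ part of $D_d$. The prime-to-$p$ part of $K$ is
\'etale. Over a finite \'etale cover of $\mc Y$, it generates the full matrix algebra of
$\Lambda[D']$, so that $\mc W=\mc W_p\otimes\Lambda[D']$. The $A_\ell$ with $\ell\ne p$
permute the basis of the second factor, and the resulting map has the same
rank in all characteristics. So we may assume $p\mid d$. By semicontinuity, it
remains to show that for $E$ over $k=\overline{\F}_p$, the dimension of
$\mc W_E^{A_p}$ is at most its value in characteristic zero.

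If $E$ is supersingular then $k[E[p]]=k[x]/x^{p^2}$. The lowest term of
$e_p(x,y)-1$ is nonzero, antisymmetric and additive in each variable. Hence it is
\begin{equation}
\label{E:weil}
\text{a nonzero multiple of }\ xy^p-x^py .
\end{equation}

\emph{Case $p^2\mid d$.} The subgroup $K[p]=\mc E[p]^5$ is isotropic, and acts on
$\mc W$ through its symmetric lift. This makes $\mc W$ a coherent sheaf on the
Cartier dual, which we identify with $\mc E[p]^5$. The Heisenberg group
induces all translations of the dual, so each fibre $\mc W_E$ is locally free
over it, of rank $2d^5/p^{10}$.

Over $\C$, the group $K[p]$ acts by the shifts by $(d/p)L_0$ and by the
characters of $L/pL$. A joint eigenspace is given by a class $y\in L/pL$ and
a character $\chi$ of the shifts. An element of $A_p=\mathfrak{so}(L/pL)$ has the form
$\mu\mapsto\mu+(d/p)X\mu$, and acts on this eigenspace by $\chi((d/p)Xy)^{\pm1}$. This
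function is bimultiplicative in $(y,\chi)$ and invariant under monodromy. It is
therefore a product of Weil pairings $e_p(P_i,P_j)$, where
$(P_1,\dots,P_5)\in\mc E[p]^5$. All such products occur, because $|A_p|=p^{10}$.
As $k[E[p]^5]$ is Gorenstein, $\dim\mc W_E^{A_p}$ is $2d^5/p^{10}$ times the
length of the scheme
\[
\{(P_i)\in E[p]^5: e_p(P_i,P_j)=1\text{ for all }i,j\}.
\]

In characteristic zero the length is $1+(p+1)(p^5-1)$. If
$E[p]=\mu_p\times\Z/p$, the zero \'etale part contributes $p^5$ and each other
\'etale part contributes $p$. The total is the same. If $E$ is supersingular,
\eqref{E:weil} bounds the length by $\dim S/(x_1^{p^2},\dots,x_5^{p^2})$, where
\[
S=k[x_1,\dots,x_5]/(x_ix_j^p-x_i^px_j).
\]
This is the homogeneous coordinate ring of the set $\mathbf P^4(\F_p)$ \cite{MR}. So
$S_j$ is a space of functions on $\F_p^5$, of dimension $(p^5-1)/(p-1)$ for large
$j$. For $j\ge p^2$ the subspace $\sum_ix_i^{p^2}S_{j-p^2}$ is
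$S_{j-p^2+1}$, as a space of functions. The sum of the codimensions telescopes to
$1+(p^2-1)(p^5-1)/(p-1)$, as required.

\emph{Case $p\,\|\,d$.} Put $\rho=2d^5/p^5$. The group $A_p=\mr{Sp}_4(\F_p)$ has
$p+1$ orbits on $\F_p^5$, so the bound to be proved is $(p+1)\rho$. Write
$\mc W_E=R\otimes\Theta$, where $R=k[E[p]^2]$ and
$\Theta=k[E[d']^2]\otimes\mr H^0(E,\mc L^d)$ has dimension $p\rho$. Let
$J\subset A_p$ be the Jacobi group. It acts through multiplication by the Weil
pairing, the action of $\mr{SL}_2(\F_p)$ on $R$, and the symmetric theta
translations by the two tautological points of $E[p]$. We claim that
\begin{equation}
\label{E:J}
\dim\mc W_E^J\le(2p+1)\rho .
\end{equation}
The $J$-module $\mc W_E$ depends only on $E[p]$ with its pairing, so it is the same for
all ordinary $E$. By semicontinuity we may take $E$ supersingular.

We bound the coinvariants of the dual module. This is $R\otimes\Theta^\vee$, since the
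integral on $R$ is fixed by the perfect group $\mr{SL}_2(\F_p)$. Filter it by powers of the maximal ideal
$(x,y)$ of $R$. The two theta translations have the form $1+x\partial+\cdots$ and
$1+y\partial+\cdots$. Here $\partial$ is the transpose of a first order differential operator on
$\mc L^d$ with nonzero symbol. The ratio of two sections killed by this operator
is a $p$th power, so its kernel has dimension at most $2d/p$. Hence
$\dim\Theta^\vee/\partial\Theta^\vee\le\rho$.

Let $R'=k[x,y]/(xy^p-x^py,x^{p^2},y^{p^2})$. Passing to leading terms, degree zero
contributes at most $p\rho$ to the coinvariants. Degree $j>0$ contributes at most
$\rho$ times the dimension of the $\mr{SL}_2(\F_p)$-coinvariants of $R'_j$. For
$0<j<p$ the module $R_j'$ is irreducible and nontrivial. For $j\ge p$ it is a quotient of the
space of homogeneous functions of degree $j$ on $\F_p^2\setminus0$. The
coinvariants of that space have dimension one if $p-1$ divides $j$, and vanish otherwise.
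Finally $R'_j=0$ for $j\ge p^2+p-1$, as in the first case. Only the degrees
$j=i(p-1)$ with $2\le i\le p+2$ contribute, and \eqref{E:J} follows.

Let $\mc N\subset\mc W$ be the subbundle killed by the augmentation ideal of
$\mc E[p]^2$. Over $\C$ it consists of the functions on $D_d$ that are supported on
$m\equiv s\equiv0\bmod p$ and independent of $n,t\bmod p$. It has rank $p\rho$
and is fixed by $J$. The inversion in $A_p$ maps it onto the subbundle of
sections that are constant on $\mc E[p]^2$, since it does so over $\C$. These two
subbundles meet trivially in every fibre. Hence $\mc W_E^{A_p}$ injects into
$\mc W_E^J/\mc N_E$, which has dimension at most $(p+1)\rho$.
\end{proof}

\section{Logarithmic derivatives}
\label{S:log}

\subsection{}
Call $Z\in\Div(d)$ \emph{$p$-divisible} if $Z\equiv\dv F\bmod p$ for some
nonzero meromorphic modular form $F$, of any integral weight and any level.
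These divisors form a $\Lambda[G]$-module containing $\dv M_d$ and $p\Div(d)$.

\begin{prop}
\label{P:log}
Let $c$ be an even series of level $d$ such that $\dv c$ is $p$-divisible.
\begin{enumerate}
\item[1.] For each $m>0$ prime to $p$ there is a unique Jacobi form modulo $p$,
of level $d$ and index $md$, with expansions
\[
\sum_{n,r}\beta_{\gamma c}(n,r,m)\,\e(n\tau/d+rw),\qquad\gamma\in\mr{SL}_2(\Z),
\]
such that $\beta_{\gamma c}(T)=b_{\gamma c}(T)$ for indefinite $T$.
\item[2.] If $T$ is positive semidefinite and $\gamma\in\mr{GL}_2(\Z)\subset G$, then
$\beta_{\gamma c}(\gamma T)=\beta_c(T)$ whenever both sides are defined.
\item[3.] If $h\in M_d$, then $\beta_h=b_h$.
\end{enumerate}
\end{prop}

Uniqueness is lemma \ref{L:neg}. The rest of the proof fills this section. We may
assume that $c^+$ has integer values. Put $Z=\dv c$. By section \ref{SS:one} we can
choose a holomorphic Borcherds product $\Psi$ of level one and trivial
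character that vanishes on the support of $Z$ and is divisible by Igusa's
cusp form $\chi_{10}$.

\subsection{}
\label{SS:norm}
We first normalize $F$. Divide it by a form of the same weight with rational
coefficients. The quotient defines a $\mu_p$-torsor on an open subvariety of some $X(M)$
that is defined over $\overline\Q$. The torsor descends to $\overline\Q$. So, after
changing $F$ by a $p$th power, it is a quotient of forms with algebraic coefficients.

Order exponents lexicographically by $(m,n,r)$, so that such quotients have
leading terms. The group $H=\mr{Gal}(\overline\Q/\Q^{\mr{ab}})$ acts on their
coefficients and commutes with $G$. It preserves the multiplicity along each
Humbert surface. Indeed, each surface is a $G$-translate of one with equation
$n\tau+rz+\omega=0$, and vanishing there to a given order is expressed by finite
rational linear relations among Fourier coefficients. So for $s\in H$ the divisor
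of $F^s/F$ is divisible by $p$. By section \ref{SS:tors}, $F^s/F$ is a constant
times $P_s^p$, for a unique modular function $P_s$ with leading term $1$.
The $P_s$ form a cocycle. By Hilbert's Theorem 90, at a large enough finite level,
$P_s=P^s/P$ for some $P$. A constant multiple of $FP^{-p}$ has coefficients in $\Q^{\mr{ab}}$.

Now repeat this argument over $\Q^{\mr{ab}}$, with $H$ the group of translations in
$\Gamma(d)$. Then clear the poles with the $p$th power of a form of level $d$.
We find that $F$ may be taken holomorphic and of the form
\[
F=q^{\varrho}f,\qquad \varrho\in\Q^3,\qquad f=\sum_{T\in\Z^3}f_Tq^T .
\]
Do this for each of the finitely many translates $\gamma c$, obtaining forms
$F_\gamma$. The translate of $F$ by $\gamma$ differs from $F_\gamma$ by a constant and
a $p$th power. Choose $M$ divisible by $12d$ so that all these forms and $p$th
roots have level $M$ and coefficients in $\Q(\zeta_M)$. The ring
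$O=\Lambda[\zeta_M]$ is principal. By theorem \ref{T:known}(4) we can scale $f$ so that
its coefficients lie in $O$ and generate the unit ideal.

Let $\mc A$ be the ring of modular forms of level $M$ over $\Q(\zeta_M)$, with
$\Psi$ inverted. It is the coordinate ring of a $\mathbf G_m$-torsor over the
smooth affine variety $X(M)\setminus\{\Psi=0\}$. Hence
\begin{equation}
\label{E:ideal}
F\mc A\ \text{ is the $p$th power of an invertible ideal.}
\end{equation}

\subsection{}
\label{SS:cones}
Next we work at the zero-dimensional cusp. Call a cone $\sigma$ of symmetric matrices
\emph{good} if it is spanned by a basis of the lattice of integral symmetric matrices
and lies in the closure of a Weyl chamber of $\Psi$. Let $x_1,x_2,x_3$ be the
monomials $q^T$ of the dual basis, and put
$R_\sigma=O[[x_1,x_2,x_3]][1/x_1x_2x_3]$. This is a regular factorial ring containing $f$.

Adjoin the $(M/d)$th roots of the $x_i$ and invert $p$. The resulting ring is
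finite \'etale over $R_\sigma[1/p]$. It receives a map from $\mc A$, since
$\Psi$ is a unit in it by the product formula. By \eqref{E:ideal}, every prime
factor of $f$ in $R_\sigma$ has multiplicity divisible by $p$. So $f$ is the product
of a constant, a monomial, a $p$th power and a power series $f_\sigma$ with constant term $1$.

For $T\not\equiv0\bmod p$, let $\beta_\sigma(T)\in O/p$ be the coefficient of
$q^T$ in $\log f_\sigma$. It is integral and well defined, because
$T\beta_\sigma(T)$ is a coefficient of $df/f$ modulo $p$. It vanishes for
$T\notin\sigma^\vee$, and does not change when $\sigma$ is replaced by a smaller good cone.

Suppose that two good cones lie on opposite sides of a common face, which lies
in $T_0^\perp$ and is spanned by positive definite matrices. Take $T_0$ primitive
and $x_1=q^{T_0}$. Then $f$ lies in the regular factorial ring
$O[x_1^{\pm1}][[x_2,x_3]][1/x_2x_3]$. In this ring $\Psi$ is a unit times a
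polynomial in $x_1$ whose zeros are roots of unity. The multiplicity of $f$ at
$x_1=\zeta$ is that of $F$ along the corresponding Humbert surface. So the
argument above shows that $f$ is a unit times $\Pi_c(T_0)$ times a $p$th power.
A unit is a constant times a monomial times an element of $1+(x_2,x_3)$. We conclude:
\begin{itemize}
\item the two functions $\beta_\sigma$ agree outside $\Z T_0$;
\item on $\Z T_0$, each equals $b_c$ on the multiples that are positive on its cone.
\end{itemize}

Any two good cones contain good cones spanned by positive definite matrices. The
convex hull of the latter meets only finitely many walls, and has a subdivision into
good cones. We may also require a given indefinite plane $T_0^\perp$ to occur in the
subdivision, after enlarging the hull. Passing from cone to cone we obtain:
\begin{equation}
\label{E:cones}
\begin{gathered}
\beta_\sigma(T)\text{ is independent of $\sigma$ if $T$ is positive semidefinite,}\\
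\beta_\sigma(T)=b_c(T)\text{ if $T$ is indefinite and lies in $\sigma^\vee$.}
\end{gathered}
\end{equation}
If $T$ is indefinite and $T^\perp$ is not a wall, both $\beta_\sigma(T)$ and $b_c(T)$ vanish.

For large $k$, the cone $\sigma_0$ spanned by $(k,1,k^2)$, $(1,0,k)$ and $(0,0,1)$ is
good, and induces the lexicographic order on the normals of the walls. Here the coordinates are
dual to $(n,r,m)$. The ring $R_{\sigma_0}$ lies in the ring of iterated Laurent
series for this order. We put $\beta_c=\beta_{\sigma_0}$.

\subsection{}
Finally we work at the one-dimensional cusp. Put $z=Mw'$. Let $B$ be the
coordinate ring of the universal elliptic curve over $Y(M)$, with variable $w'$ and with the
divisor $\mc T$ of $k$-torsion points removed, for a sufficiently divisible $k$.
It is a regular domain. Put $\theta=\eta^4\phi_{-2,1}(\tau,w')$ and
$X=\theta^M\e(\omega/M)$. Dividing forms of weight $i$ by $\eta^{2i}$, the Fourier--Jacobi
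expansion gives a homomorphism
\[
\mc A\longrightarrow B((X))[1/p].
\]
Here we use bounded denominators at all cusps and the $q$-expansion principle.
We also use that $\Psi$ is a unit in $B((X))$: its first coefficient is a product of
powers of eta and theta functions, with divisor in $\mc T$.

Put $\Xi=X^{M/d}$. Up to a power of $X$, the image of $F$ lies in $B((\Xi))[1/p]$.
As before, \eqref{E:ideal} shows that its divisor in the regular ring $B((\Xi))$ is
$p$ times a divisor without vertical components, plus a vertical divisor. The
vertical prime divisors all come from $B$. So locally $F=F_1F_2F_3^p$, with $F_1$
a unit, $F_2$ in the fraction field of $B$, and $F_3$ without vertical
components. The derivation $\partial=\Xi\,d/d\Xi$ kills $F_2$. Hence the elements
$\partial F_1/F_1$ glue modulo $p$ to an element
\[
\Phi\in(B/p)((\Xi)),
\]
which equals $\partial F/F$ modulo $p$ at the generic points of the special
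fibre. Up to an additive constant, its expansion at the cusp $\gamma\in\mr{SL}_2(\Z)$ is the
logarithmic derivative of $F_\gamma$ with respect to $\e(\omega/d)$.

Let $m>0$ be prime to $p$. Multiply the coefficient of $\Xi^m$ in $\Phi$ by
$m^{-1}\theta^{mM^2/d}$. We get a section $\phi$ of $\mc L^{mM^2/d}$ modulo $p$,
defined away from $\mc T$, with the expansions displayed in proposition
\ref{P:log}(1), where $w=(M/d)w'$. Its polar part along $\mc T$ is a section of
a vector bundle on $\mc Y\otimes\F_p$. By \eqref{E:cones}, $r^2-4nm$ is bounded
above on the support of each expansion. So the expansions are theta functions
on the Tate curve, and the polar part vanishes.

The map $w'\mapsto(M/d)w'$ from the universal curve over $Y(M)$ to the
universal curve over $Y(d)\otimes_{\Lambda[\zeta_d]}O$ is finite and faithfully flat. So
Jacobi forms of level $d$ and index $md$ over $O$ are the sections of a
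subbundle of the bundle on $\mc Y$ containing $\phi$. The expansions show that
$\phi$ lies in this subbundle over the Tate curve, hence everywhere. Applying a
$\Lambda[\zeta_d]$-linear retraction $O\to\Lambda[\zeta_d]$ proves part 1.

Part 2 follows from \eqref{E:cones}, since $\mr{GL}_2(\Z)$ permutes the good
cones and preserves the normalization of $F$. For part 3, take for $F$ the product of
$\Psi_h$ and a $p$th power, and use theorem \ref{T:borch}. \qed

\section{Lowering the level}
\label{S:lower}

\subsection{}
Let $d=p^ad'>1$. For each choice of transvections $v_\ell\in A_\ell$,
$\ell\mid d'$, we have an idempotent
\[
\eps=\prod_{\ell\mid d'}\Bigl(1-\frac1\ell\sum_{i=0}^{\ell-1}v_\ell^i\Bigr).
\]
Each $v_\ell-1$ is invertible on its image. The aim of this section is:

\begin{prop}
\label{P:lower}
Let $c$ be an even series of level $d$ such that $\dv(\eps c)$ is $p$-divisible
for every choice of $\eps$. Then
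\[
\dv c\in\dv M_d+p\Div(d)+\sum_{\ell\mid d}\Div(d/\ell).
\]
\end{prop}

\subsection{}
\label{SS:affine}
Until section \ref{SS:end} we fix $\eps$, and assume that $c=\eps c$ and $p\mid d$.
Let $v\in A_p$ be a transvection. By the Chinese remainder theorem, $v$ and the
$v_\ell$ are powers of a single conjugate of $u$. Apply proposition \ref{P:log}
with $m=1$ and lemma \ref{L:restrict} to the corresponding translate of $c$.
We obtain $g_v\in\eps\Mb_d$ with
\[
(v-1)(c-g_v)^+\equiv0\bmod p .
\]
By lemma \ref{L:restrict}(3), $h_v=(v-1)g_v$ is uniquely determined. We want
one series $g$ with $(v-1)g=h_v$ for all $v$. This is a common fixed point of the
affine maps
\[
\tilde v(g)=vg-h_v
\]
on the space of $\F_p$-valued series.

An isotropic line $I\subset L/pL$ corresponds to a Lagrangian plane in $\F_p^4$.
Let $U_I\cong\F_p^3$ be the subgroup of $A_p$ generated by the transvections
along vectors of that plane. When $I$ is the $t$-axis, $U_I$ consists of
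translations, and $I^\perp$ is given by $s=0$. We write $\mu\perp I$ if the
reduction of $\mu$ modulo $p$ lies in $I^\perp$.

\begin{lem}
\label{L:maass}
If $\mu\perp I$, there is a series $g$ such that $h_v=(v-1)g$ on the
$U_I$-orbit of $(\Delta,\mu)$, for all transvections $v\in U_I$.
\end{lem}

\begin{proof}
If $\Delta>0$, take $g=c$. If $\mu\bmod p$ lies in $I$, or if some $v_\ell$ fixes
$\mu$, take $g=0$. In the remaining case we can conjugate by $G$, one prime at a time,
so that $I$ is the $t$-axis, each $v_\ell$ is a power of $u$, and
$\mu=(n_0,r_0,m_0,0,t_0)$ with $m_0$ prime to $d$.

Choose $m\equiv m_0\bmod d$, odd and such that $\Delta$ is a square modulo $m$.
For $\Delta<0$ we can take $m$ to be plus or minus a prime, by Dirichlet's theorem
and because the character $(\Delta/\cdot)$ is odd. Choose $r\equiv r_0\bmod 2d$ with
$r^2\equiv\Delta\bmod m$, and put $n=(r^2-\Delta)/4m$. Then $n\equiv n_0\bmod d$, and
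$T=(n,r,m)$ has discriminant $\Delta$. As the $h_v$ are even, we may replace
$\mu$ by $-\mu$ and assume $m>0$. Then $T$ is positive semidefinite. The orbit
lies in the set of vectors $(T,t)$, $t\in\Z/d$.

Each transvection of $U_I$ is a power of some $v_y$, the translation by
$(d/p)\,y\,{}^ty$, where $y\in\Z^2$ is primitive and $y\equiv(0,1)\bmod d'$. It
shifts $t$ by $\pm(d/p)T[y]$. If $p\mid T[y]$, both sides of the desired identity vanish.
Otherwise $T[y]$ is prime to $d$. Put $g_y=g_{v_y}$. We claim that
\[
b_{g_y}(T/j)=\beta_c(T/j)\qquad\text{for all }j\mid T .
\]
By proposition \ref{P:log}(2) we may check this after moving $y$ to $(0,1)$. Then
$\pi(c-g_y)^+=0$. By lemma \ref{L:restrict}(1) and \eqref{E:b}, the Jacobi forms
attached to $c$ and to $g_y$ have the same indefinite terms, for every $m$ prime
to $d$. So they are equal, and proposition \ref{P:log}(3) gives the claim.

By \eqref{E:b} and induction over the divisors of $T$, the value $S_{g_y}(T)$ does not
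depend on $y$. Put $g=g_{(0,1)}$. The function $t\mapsto(g_y-g)(T,t)$ is thus
killed by $\pi$. It lies in the image of $\eps$, so it is invariant under the shift
by $d/p$. Hence $(v_y-1)g_y=(v_y-1)g$ at all $(T,t)$.
\end{proof}

\begin{lem}
\label{L:inv}
If $h\in\sum_v(v-1)\eps\Mb_d$ and $h^+=0$, then $h$ is invariant under $\Gamma(d')$.
\end{lem}

\begin{proof}
The group $A_p$ fixes every $\mu$ divisible by $p$. So $h$ has a lift $h'\in M_d$
that vanishes at such $\mu$. We may assume that $h'$ takes values in $2\Z$.
Then $\Psi_{h'}$ has weight zero and a divisor divisible by $p$. Normalized to have
leading coefficient $1$, it is the $p$th power of a modular function $P$ with
cyclotomic coefficients.

Use the ring $R_{\sigma_0}$ of section \ref{SS:cones}, for large $k$ and $M$, with
the roots of the $x_i$ adjoined. This ring is normal, $\Psi_{h'}$ is a unit in it,
and $P$ lies in its fraction field. So $P$ is a unit. A power series over $O$ with
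constant term $1$ is uniquely a product of such series in one monomial each, one for every ray
of exponents. Therefore $\Pi_{h'}(T)$ is a $p$th power in $O[[q^T]]$ for each
$T=(n,r,1)$.

Suppose that $h$ is invariant under $\Gamma(d_j)$, where $d_j=p^jd'$ and $1\le j\le a$. By lemma
\ref{L:orbit}(1), $h$ comes from a series $h_j$ of level $d_j$. Put
$Y=q^{(d/d_j)T}$. Modulo $p$th powers,
\[
\Pi_{h'}(T)=\prod_{i\ge1}\prod_{t\bmod d_j}(1-\zeta_{d_j}^tY^i)^{h_j(iT,t)} .
\]
The right side is then the $p$th power of an integral series in $Y$. Its
coefficient of $Y$ gives $S_{h_j}(T)=0$. The same holds for all $G$-translates of
$h$. By lemma \ref{L:restrict}(1) at level $d_j$, every conjugate of $\pi$ kills $h_j$. Since
$h=\eps h$, it is fixed by all transvections of $\Gamma(d_{j-1})/\Gamma(d_j)$.
The lemma follows by descending induction on $j$.
\end{proof}

\begin{lem}
\label{L:fixed}
The maps $\tilde v$ have a common fixed point.
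\end{lem}

\begin{proof}
Let $\tilde A$ be the group they generate. Taking linear parts gives a surjection
$\tilde A\to A_p$. We first show that it is an isomorphism.

The group $\tilde A$ preserves $\eps\Mb_d$ and the set $\{g:g^+=c^+\}$. By lemma
\ref{L:restrict}(3), $\tilde v$ is the only affine map with linear part $v$
that preserves this set and has a fixed point in $\eps\Mb_d$. So the assignment
$v\mapsto\tilde v$ respects powers and conjugation by $\tilde A$, and
$\tilde v^p=1$. In particular the kernel of $\tilde A\to A_p$ is central.

If $p\,\|\,d$, then $v$ is conjugate to $v^4$. So $\tilde v^3$ is a commutator, and
$\tilde A$ is perfect. The Schur multiplier of $\mr{Sp}_4(\F_p)$ is trivial
\cite{St}, so $\tilde A=A_p$.

If $p^2\mid d$, then $\tilde A$ is an $\F_p$-vector space. Consider a word in the
$\tilde v$, $v\in U_I$, with trivial linear part. It is the translation by some $h$
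as in lemma \ref{L:inv}. By lemma \ref{L:maass}, $h$ vanishes at all $\mu\perp I$.
Every $\Gamma(d')$-orbit contains such a $\mu$, so $h=0$. Thus these $\tilde v$ generate a
copy of $U_I$. Now identify $A_p$ with $\mr{Sym}^2\F_p^4$, so that the transvections
are the multiples of squares. Send $y\in\F_p^4$ to the lift of $y^2$ in $\tilde A$. We have just shown that this map
is quadratic on each Lagrangian plane. By lemma \ref{L:quad}
it is quadratic. So it induces a homomorphism $A_p\to\tilde A$, inverse to the projection.

We now have an affine action of $A_p$ whose linear part is a permutation action. It has a fixed
point if the stabilizer of each $(\Delta,\mu)$ leaves that coordinate unchanged. For
$\mu$ divisible by $p$, all $h_v$ vanish at $\mu$. For other $\mu$, lemma
\ref{L:stab} reduces us to elements of the $U_I$ with $\mu\perp I$, and lemma
\ref{L:maass} applies.
\end{proof}

\subsection{}
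\label{SS:end}
We prove proposition \ref{P:lower}. Each product $\prod_{\ell\mid d'}(k_\ell-1)$ lies in the left
ideal of $\Lambda[\prod_{\ell\mid d'}A_\ell]$ generated by the various $\eps$. So
section \ref{SS:affine} gives forms $h_{v,k}\in(v-1)\Mb_d$ with
\[
h_{v,k}^+\equiv(\delta_{v,k}c)^+\bmod p.
\]
They are unique, by lemma \ref{L:restrict}(3). If $p\nmid d$, the same holds with
$v$ omitted, directly from proposition \ref{P:log} and lemma \ref{L:restrict}.

Fix $\Delta$. The functions of $\mu$ form a tensor product of permutation modules,
one for each prime, and $\delta$ is a tensor product of maps $\delta_\ell$.
In the factor at $p$, the family $(h_{v,k})$ lies in the image of $\delta_p$, by
lemma \ref{L:fixed}. In the factor at $\ell\ne p$, it is a cocycle in $k_\ell$, by
uniqueness. By Shapiro's lemma and lemma \ref{L:stab} it is a coboundary, that is,
it lies in the image of $\delta_\ell$. Hence $(h_{v,k})=\delta g$ for some series $g$.

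By proposition \ref{P:flat} we can take for $g$ the reduction of some $h\in M_d$. Then
$\delta(c-h)^+\equiv0$. The kernel of a tensor product of linear maps is the sum of
the kernels. So modulo $p$, $(c-h)^+$ is a sum of $A_\ell$-invariant series
$c_\ell$, $\ell\mid d$. These can be chosen even and lifted to invariant
$\Lambda$-valued series. Finally $\dv c_\ell\in\Div(d/\ell)$. \qed

\section{Main Theorem}
\label{S:main}

Put $\mc B=\sum_{d\mid N}\dv M_d\subset\Div(N)$.

\begin{prop}
\label{P:main}
Every $p$-divisible $Z\in\Div(N)$ lies in $\mc B+p\Div(N)$.
\end{prop}

\begin{proof}
Let $\mc D$ be a set of divisors of $N$, closed under taking divisors, such that
$Z\in\sum_{d\in\mc D}\Div(d)$. We use induction on $|\mc D|$. The case $\mc D=\{1\}$ is
section \ref{SS:one}. Otherwise choose $d=p^ad'\in\mc D$ with $d'$ as large as
possible, and then $a$ as large as possible. We can write
\[
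Z=\dv c+\sum Z_i,
\]
with $c$ of level $d$ and $Z_i\in\Div(d_i)$, where $d_i\in\mc D$ and $d'\nmid d_i$.

Given $\eps$, lift each $v_\ell$ to an element of $\Gamma(d/\ell)$ that is congruent to $1$
modulo the prime-to-$\ell$ part of $N$. Each $Z_i$ is fixed by one of these lifts,
and so is killed by $\eps$. Hence $\dv(\eps c)=\eps Z$ is $p$-divisible. By
proposition \ref{P:lower}, we can remove $d$ from $\mc D$ after changing $Z$ by an
element of $\mc B+p\Div(N)$. This change preserves $p$-divisibility.
\end{proof}

\begin{thm}
\label{T:main}
Let $N\ge3$, and let $N_0$ be the largest divisor of $N$ prime to $6$. Then
\[
\Pic(X(N))\otimes\Z[\tfrac16]=
\bigl(\Hum(N)\otimes\Z[\tfrac16]\bigr)\oplus
\bigl(\Tors(N)\otimes\Z[\tfrac16]\bigr).
\]
In particular
$\bigl(\Pic(X(N))/\Hum(N)\bigr)\otimes\Z[\frac16]\cong(\Z/N_0)^{10}$.
\end{thm}

\begin{proof}
It is enough to prove this over $\Lambda=\Z_{(p)}$ for each $p\ge5$. Write $\Pic$,
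$\Hum$ and $\Tors$ for the three groups tensored with $\Lambda$. By theorem
\ref{T:borch} and lemma \ref{L:char}, the classes of $\mc B$ lie in
$\Lambda\lambda$. By section \ref{SS:one}, $\lambda\in\Hum$. Moreover
\begin{equation}
\label{E:del}
p\xi\in\Lambda\lambda\oplus\Tors\ \Longrightarrow\ \xi\in\Lambda\lambda\oplus\Tors
\qquad(\xi\in\Pic).
\end{equation}
Otherwise some modular form of weight prime to $p$ would have a divisor divisible
by $p$, and its $p$th root would contradict theorem \ref{T:known}(3).

Suppose that $p\xi\equiv[Z]\bmod\Tors$, with $Z\in\Div(N)$. Then $Z$ is
$p$-divisible, so $Z\in\mc B+pZ'$ for some $Z'\in\Div(N)$. By \eqref{E:del},
$\xi-[Z']\in\Lambda\lambda\oplus\Tors$. Hence $\Pic/(\Hum+\Tors)$ has no
$p$-torsion. It is a torsion $\Lambda$-module by theorem \ref{T:known}(1), so it is zero.

It remains to see that $\Hum\cap\Tors=0$. Let $\mc K\subset\Div(N)$ be the inverse
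image of $\Lambda\lambda\oplus\Tors$, and let $\chi:\mc K\to\Tors$ be the projection.
Elements of $\mc K$ are $p$-divisible. So proposition \ref{P:main} and \eqref{E:del}
give $\mc K=\mc B+p\mc K$. Since $\chi(\mc B)=0$, the finite $p$-group $\chi(\mc K)$
equals $p\chi(\mc K)$, and is therefore zero. The last statement follows from
section \ref{SS:tors}.
\end{proof}

\begin{cor}
\label{C:main}
Let $\Gamma\subset G$ contain $\Gamma(N)$, $N\ge3$, with index $i$, and put
$X_\Gamma=\Gamma\backslash\Sg_2$.
\begin{enumerate}
\item[1.] Over $\Z[1/6i]$, the divisor class group of $X_\Gamma$ is the direct sum
of its torsion and the span of the Humbert surfaces.
\item[2.] The pullback to $X(N^2)$ of every line bundle on $X_\Gamma$ is a
$\Z[1/6]$-combination of Humbert surfaces.
\end{enumerate}
\end{cor}

\begin{proof}
Pullback and direct image for $X(N)\to X_\Gamma$ preserve Humbert classes and
torsion, and their composite is multiplication by a divisor of $i$. This gives
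part 1. For part 2, the characters of $\Gamma(N)$ of odd order are trivial on
$\Gamma(N^2)$, by section \ref{SS:tors}.
\end{proof}

\section{Jacobi forms modulo $p$}
\label{S:jacobi}

\subsection{}
Let $\mc Y$ be the moduli stack of elliptic curves over $\Lambda$ and $\mc E$ the
universal curve. Since $p\ge5$, taking global sections is exact on coherent sheaves on $\mc Y$. We use
the \emph{$q$-expansion principle} in this form: a section of a vector bundle on
$\mc Y$ or on $\mc Y\otimes\F_p$ vanishes if it vanishes over the Tate curve. In
particular, a section in characteristic zero is integral if its expansion is.

Let $Y(d)\subset\mc E[d]^2$ be the closed substack of Drinfeld bases. We need the
following facts from \cite[Ch.~5, 9, 10, 13]{KM}. The stack $Y(d)$ is regular, and
finite and flat over $\mc Y$. The Weil pairing maps it to
$\mr{Spec}\,\Lambda[\zeta_d]$. Over the Tate curve it is a disjoint union of copies of
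$\mr{Spec}\,\Lambda[\zeta_d]((\e(\tau/d)))$, permuted transitively by
$\mr{SL}_2(\Z)$. The geometric fibres of its compactification over
$\Lambda[\zeta_d]$ are reduced and connected.

\subsection{}
Let $\mc L=\mc O_{\mc E}(2\cdot0)\otimes\underline\omega^2$, where $\underline\omega$
is the Hodge bundle. Division by $\phi_{-2,1}^k$ identifies weakly holomorphic
Jacobi forms of weight $0$ and index $k$ with sections of $\mc L^k$. For $k>0$ the
direct image of $\mc L^k$ is a vector bundle, compatible with base change. A
\emph{Jacobi form modulo $p$} of level $d$ and index $k$ is a section of
$\mc L^k$ on the universal curve over $Y(d)\otimes_\Lambda\F_p$. For each $\gamma\in\mr{SL}_2(\Z)$ it has an
expansion $\sum f(n,r)\,\e(n\tau/d+rw)$ with coefficients in
$\Lambda[\zeta_d]/p$. A term is \emph{indefinite} if $r^2>4kn/d$.

\begin{lem}
\label{L:neg}
A Jacobi form $\phi$ modulo $p$ of positive index, none of whose expansions has an
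indefinite term, is zero.
\end{lem}

\begin{proof}
Filtering $\Lambda[\zeta_d]/p$ by ideals, we reduce to a form over a residue
field. Let $\ell>2pdk$ be prime, and let $a,b$ be integers with $\ell\nmid a$. Then
\[
\e(ka^2\tau/\ell^2)\,\phi(\tau,(a\tau+b)/\ell)
\]
is a regular function on the special fibre of $Y(d\ell^2)$, as one sees by
lifting $\phi$ to characteristic zero. It has no poles at the cusps, by the hypothesis. So
it is constant. Its exponents $n/d+ra/\ell+ka^2/\ell^2$ are all nonzero, so
it is zero. Thus on the Tate curve each expansion of $\phi$ vanishes at
$\ell^2-\ell$ points. This exceeds the degree $2k$ of $\mc L^k$.
\end{proof}

\section{Orbits and stabilizers}
\label{S:groups}

\begin{lem}
\label{L:orbit}
\begin{enumerate}
\item[1.] Let $j\ge0$. Two primitive vectors of $L\otimes\Z_\ell$ that have the same
discriminant and are congruent modulo $\ell^jL_0$ are conjugate under the
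principal congruence subgroup of level $\ell^j$ of $\mr{Sp}_4(\Z_\ell)$.
\item[2.] Every element of $\Div(d)$ is the divisor of an even series of level $d$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The elements listed in section \ref{SS:lattice} bring any primitive vector to the
form $(n,r,1,0,0)$ with $r\in\{0,1\}$. This settles $j=0$. For $j>0$ assume that the
first vector has this form. Using elements congruent to $1$ modulo $\ell^j$, we
adjust in turn the entries $(m,s)$, $r$ and $t$ of the second. The entry $n$ is
then determined by the discriminant.

2. Primitive vectors of $L$ with the same positive discriminant are
$G$-conjugate, by Humbert's lemma \cite[Ch.~IX]{vdG}. Suppose that they are also
congruent modulo $dL_0$. Then they are $\Gamma(d)$-conjugate, by part 1 and strong
approximation for the stabilizer, which is a spin group of signature $(2,2)$. For
primitive $x$, let $c$ be the characteristic function of $(\Delta(x),\pm x)$.
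It follows that $\dv c$ is the $\Gamma(d)$-orbit of $H_x$, plus surfaces of smaller
discriminant. Now use induction on the discriminant.
\end{proof}

\begin{lem}
\label{L:stab}
Let $\mu\in D_d$. If $p\mid d$ and $\mu$ is not divisible by $p$, its stabilizer in $A_p$
is generated by its intersections with the $U_I$ such that $\mu\perp I$. If $\ell\mid d$ and
$\ell\ne p$, its stabilizer in $A_\ell$ has no quotient of order $p$.
\end{lem}

\begin{proof}
Put $V=L/pL$. If $p^2\mid d$, then $A_p=\bigwedge^2V$, $U_I=I\wedge I^\perp$, and the
stabilizer is $\bigwedge^2\mu^\perp$. For a nondegenerate quadratic space $W$ of
dimension $3$ or $4$ over $\F_p$, the space $\bigwedge^2W=\mathfrak{so}(W)$ is spanned by the
$x\wedge y$ with $x$ isotropic and $y\perp x$. Apply this to $W=\mu^\perp$ if $\mu$ is not isotropic
modulo $p$. If it is, apply it to $\mu^\perp/\mu$, and use also $I=\F_p\mu$.

For odd $\ell$, the stabilizer in $\mr{Sp}_4(\F_\ell)$ of a nonzero vector of $L/\ell L$ is
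\[
\mr{SL}_2(\F_\ell)^2,\qquad\mr{SL}_2(\F_{\ell^2})\qquad\text{or}\qquad
\F_\ell^3\rtimes\mr{SL}_2(\F_\ell).
\]
Each of these is generated by the unipotent elements of its factors, which are
Eichler transformations $\exp(x\wedge y)$ with $x,y\in\mu^\perp$ as above. This
proves the first statement when $p\,\|\,d$. It also proves the second when
$\ell\,\|\,d$ is odd, the stabilizers being generated by elements of $\ell$-power order.
If $\ell^2\mid d$, then $A_\ell$ is an $\ell$-group. If $2\,\|\,d$, then $A_2=S_6$ acts
on a set of $64$ elements. The only subgroups of $S_6$ with a quotient of prime order
$p\ge5$ are cyclic of order $5$, and they have index $144$.
\end{proof}

\begin{lem}
\label{L:quad}
A function $f$ on the symplectic space $\F_p^4$ that is a quadratic form on every
Lagrangian plane is a quadratic form.
\end{lem}

\begin{proof}
By the parallelogram law it is enough to treat the restriction to a nondegenerate
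plane $W$. Let $g:W\to W^\perp$ be an isomorphism that reverses the symplectic form. For
$y\in W$ the vectors $y$ and $gy$ are orthogonal, so
\[
2f(y)+2f(gy)=f(y+gy)+f(y-gy).
\]
The graphs of $\pm g$ are Lagrangian, so $f(y)+f(gy)$ is quadratic in $y$. Let
$\gamma\in\mr{SL}(W)$. Replacing first $g$ by $g\gamma$, and then $y$ by $\gamma y$, shows that
$f(\gamma y)-f(y)$ is quadratic. The homogeneous functions of degree $2$ on $W$,
modulo the quadratic forms, form an irreducible $\mr{SL}(W)$-module of
dimension $p-2>1$. The class of $f$ in it is invariant, hence zero.
\end{proof}

\end{document}
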